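# Exact Bayesian Implementation by Finite Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

A designer wants every equilibrium of her mechanism, pure or mixed, to produce exactly a given social choice function. She may use lotteries and off-path payments, but only finitely many messages. This problem has been solved under complete information and has remained open under incomplete information. We study it on finite type spaces with full-support beliefs. Incentive compatibility, measurability and a mixed form of Bayesian monotonicity are necessary. We prove that they are also sufficient in three cases: when incentive compatibility is strict; when there are at least three agents and one has no private information; and when there are at least three agents with independent private values. In the first two cases types may be correlated and values interdependent. We also characterize, in every environment of the model, the functions that can be implemented in a unique strict equilibrium. Finally, we show that with two agents the three conditions are not sufficient. Our mechanisms build on the idea behind $k$-implementation: a payment conditioned on someone else's departure from the recommended play changes incentives without ever being made.

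## 1. Introduction

A mechanism with a truthful equilibrium usually has other equilibria as well. Implementation theory asks when all the unwanted ones can be removed. Under incomplete information the classical answer is Bayesian monotonicity (Postlewaite & Schmeidler, 1986; Palfrey & Srivastava, 1989; Jackson, 1991), which Serrano and Vohra (2010) extended to mixed strategies. The sufficiency proofs rely on integer or modulo games, which either leave agents without best responses or ignore mixed equilibria. Jackson (1992) criticized these devices, and Dutta and Sen (1994) showed that, without money, Bayesian implementation may require infinite mechanisms.

Abreu and Matsushima (1992a, 1992b) obtained finite mechanisms by settling for approximate implementation. Chen, Kunimoto, Sun, and Xiong (2022) obtained exact implementation under complete information: with lotteries and off-path payments, Maskin monotonicity characterizes what finite mechanisms can do. Implementation by finite mechanisms under incomplete information is listed among the main unsolved problems of the field in the recent survey by Novikov (2026). It is the subject of this paper.

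Our starting point is the $k$-implementation of Monderer and Tennenholtz (2004). They make an equilibrium of a given game dominant by promising an agent money if he conforms while someone else does not. Everyone conforms, so nothing is paid. They also show that this can fail when types are hidden, since a lie need not be a visible departure. Unlike their interested party, our designer may add messages and impose fines. She adds messages that make departures visible, and conditions corrective payments on them. Two difficulties then arise:

**1.** In a mixed equilibrium the triggering event may be arbitrarily rare, while a finite mechanism offers only finitely many stakes.

**2.** The triggering event carries information about types, so conditioning on it distorts the incentives it is meant to correct.

Consider a seller with no private information and a buyer whose value is 1 or 2, with equal probabilities. We want trade at price 2 with the high type and no trade with the low type. A posted price has this outcome in one equilibrium, but the high type is indifferent and may refuse. Such refusals can be detected: a bet that wins 1 if the buyer refuses and loses 1 otherwise is fair under the desired play, and profitable to the seller otherwise. Indeed, all three necessary conditions hold here. Nevertheless, we will see that *no* finite mechanism for these two agents implements the desired outcome. If we add a third agent, who knows nothing and cares only about money, then a finite mechanism does implement it, and he is never paid.

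Section 2 presents the model and the necessary conditions. Section 3 characterizes implementation in a unique strict equilibrium, and deduces that the conditions are sufficient for every strictly incentive compatible function. It also shows that two agents can never implement a function with a nontrivial binding constraint. Section 4 handles binding constraints with three or more agents, and gives an explicit criterion for independent private values.

Several components are borrowed. Measurability, the screening rule, and repeated reports with a fine for the first deviator come from Abreu and Matsushima. Flags and counterflags were used for pure equilibria by Mookherjee and Reichelstein (1990), and bets against deceptions go back at least to Matsushima (1993). Forecasts of another agent's challenge appear in work on hard evidence by Banerjee and Chen (arXiv:2209.10741), who note that tracking arbitrary mixing probabilities would require an infinite mechanism, and under complete information in Banerjee, Chen, and Sun (2025). The switches in Section 4 resemble the copying gadgets of Daskalakis, Goldberg, and Papadimitriou (2009).

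## 2. Finite implementation

Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of agents, and let $A$ be a finite set of alternatives. Agent $i$ has a finite set of types $T_i$. Type $t_i$ has a belief $\pi_i(\cdot|t_i)$ with full support on $T_{-i}$. Let $\mu>0$ be the smallest of all these probabilities. No common prior is assumed.

An *outcome* $x\in X=\Delta(A)\times\mathbb R^n$ is a lottery together with a payment to each agent. The utility $u_i(x,t)$ is the expectation of a valuation $v_i(a,t)$ plus the payment to $i$. We speak of *private values* if each $v_i$ depends only on $a$ and $t_i$, and no two types of an agent have valuations that differ by a constant.

A *finite mechanism* consists of finite message sets $M_i$ and a function $g:M\to X$. *Equilibrium* means mixed Bayesian Nash equilibrium; one always exists. The mechanism *implements* $f:T\to X$ if $g(m)=f(t)$ for every equilibrium $\sigma$, every $t$, and every $m$ in the support of $\sigma(t)$. In particular, the only payments made in equilibrium are those specified by $f$. We call $f$ *implementable* if some finite mechanism implements it.

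### 2.1 Necessary conditions

An *act* for $i$ is a function $y:T_{-i}\to X$. Write
$$U_i(y|t_i)=\sum_{t_{-i}}\pi_i(t_{-i}|t_i)\,u_i(y(t_{-i}),t),\qquad V_i(t_i)=U_i(f(t_i,\cdot)|t_i).$$
The function $f$ is *incentive compatible* (IC) if $U_i(f(r_i,\cdot)|t_i)\le V_i(t_i)$ for all $i,t_i,r_i$. The constraint $(t_i,r_i)$ *binds* if equality holds. Types $t_i,r_i$ are *equivalent* if $f(t_i,\cdot)=f(r_i,\cdot)$. An IC function is *tie-free* if only constraints between equivalent types bind. It is *strictly IC* if no constraint with $r_i\ne t_i$ binds.

Let $P_i^0$ be the trivial partition of $T_i$. Two types $t_i,t_i'$ share a cell of $P_i^{h+1}$ if $U_i(y|t_i)-U_i(y|t_i')$ is the same for all $P^h$-measurable acts $y$. By induction each $P^{h+1}$ refines $P^h$, so $P^H=P^{H+1}=:P$ for some $H\ge1$. *Measurable* will mean $P$-measurable. Under private values $P^1$ is discrete, so we take $H=1$ and everything is measurable.

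A *deception* $\alpha$ is a profile of functions $\alpha_i:T_i\to\Delta(T_i)$. It is *harmful* if $f(r)\ne f(t)$ for some $t$ and some $r$ in the support of $\alpha(t)$. Let $U_i^\alpha(y|t_i)$ be the expected utility of $t_i$ when $y$ is applied to the reports generated by $\alpha_{-i}$, and let
$$V_i^\alpha(t_i)=\sum_{r_i}\alpha_i(r_i|t_i)\,U_i^\alpha(f(r_i,\cdot)|t_i).$$
A *challenge* for $i$ is an act $y$ with $U_i(y|t_i)\le V_i(t_i)$ for every $t_i$. It *refutes* $\alpha$ if $U_i^\alpha(y|t_i)>V_i^\alpha(t_i)$ for some $t_i$. We call $f$ *monotonic* if every harmful deception is refuted by a measurable challenge. This is the version of mixed Bayesian monotonicity suited to finite mechanisms. The following lemma is standard.

**Lemma 1** *An implementable function is IC, measurable and monotonic.*

**Proof:** Take an implementing mechanism. Apply Nash's theorem to the game whose players are the cells of $P$, each with the payoff of one of its types. This gives a measurable profile $\sigma$. Against $\sigma_{-i}$, a message $m_i$ induces the measurable act $y_{m_i}(t_{-i})=E\,g(m_i,\sigma_{-i}(t_{-i}))$. Types in one cell rank such acts alike, so $\sigma$ is an equilibrium. Hence $f$ is measurable and every $y_{m_i}$ is a challenge. The messages of type $r_i$ induce $f(r_i,\cdot)$, so $f$ is IC.

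If $\alpha$ is harmful, then drawing a type by $\alpha$ and playing $\sigma$ for that type is not an equilibrium. A profitable deviation $m_i$ gives a challenge $y_{m_i}$ that refutes $\alpha$. $\square$

### 2.2 Challenges and screening

**Lemma 2** *Let $f$ be IC and $Q$-measurable, where $Q$ is a profile of partitions. There is a finite set $Y_i$ of $Q$-measurable challenges that refutes every deception refuted by some $Q$-measurable challenge of $i$.*

**Proof:** The $Q$-measurable challenges form a polyhedron $\mathrm{conv}(B)+\mathrm{cone}(D)$, with $B$ and $D$ finite. It contains each $f(r_i,\cdot)$. Let $Y_i$ consist of $B$ and all acts $f(r_i,\cdot)+w$ with $w\in D$.

Suppose that a member of the polyhedron refutes $\alpha$ at $t_i$. If the linear function $U_i^\alpha(\cdot|t_i)$ is positive at some $w\in D$, then $f(r_i,\cdot)+w$ refutes $\alpha$, where $r_i$ is a best report against $\alpha_{-i}$. Otherwise its maximum over the polyhedron is attained in $B$. $\square$

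**Lemma 3** *There are a measurable $d:T\to X$ and $\gamma>0$ with the following property for $h=1,\dots,H$. Suppose that $s_i$ and $t_i$ share a cell of $P_i^{h-1}$ but not of $P_i^h$, and that under $\alpha_{-i}$ all reports lie in the true cells of $P^{h-1}$. Then*
$$U_i^\alpha(d(t_i,\cdot)|t_i)-U_i^\alpha(d(s_i,\cdot)|t_i)\ge\gamma .$$
*Under private values, truth gains at least $\gamma$ against every profile of the others' types and reports.*

**Proof:** Fix $i$ and $h$. Let $y_0$ be in the relative interior of the set of $P^{h-1}$-measurable acts. Let $\xi(t_i)$ be the gradient of $U_i(\cdot|t_i)$ within the affine hull of this set. Two types have the same gradient exactly when they share a cell of $P_i^h$. Let $e_i$ denote one unit of money for $i$. For small $\kappa>0$,
$$d_i^h(s_i,\cdot)=y_0+\kappa\,\xi(s_i)-\tfrac\kappa2|\xi(s_i)|^2e_i$$
is an act. Type $t_i$ loses $\frac\kappa2|\xi(t_i)-\xi(s_i)|^2$ by choosing $s_i$ rather than $t_i$ from this menu.

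Let $d$ be the average of all the $d_i^h$, with weights proportional to $\beta^h$. In the situation of the lemma, replacing $s_i$ by $t_i$ changes no term of level below $h$, and no term $d_j^h$ with $j\ne i$. It strictly improves $d_i^h$, by an amount that does not depend on $\alpha$. The remaining terms have weight $O(\beta^{h+1})$, so a small $\beta$ suffices. Under private values the menus consist of constant acts, which gives the last claim. $\square$

Fix a set $S_i\subseteq T_i$ containing one representative of each cell of $P_i$. A report in $S_i$ is *truthful* if it represents the cell of the true type. Once the sets $Y_i$ are chosen, $C\ge1$ denotes a bound on $|u_i(x,t)-u_i(x',t)|$ for $x,x'$ in the convex hull of the values of $f$, $d$ and the members of the sets $Y_j$.

## 3. Implementation without ties

### 3.1 Unique strict equilibria

An equilibrium is *strict* if every type has a unique best message. A deception is *sincere* if every type reports only types equivalent to itself. An act is *coarse* if it depends only on the equivalence classes of the reports.

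**Theorem 1** *The function $f$ is implemented by a finite mechanism that has a unique equilibrium, which is strict, if and only if $f$ is measurable, IC and tie-free, and every insincere deception is refuted by a coarse challenge.*

**Proof:** Let $\sigma$ be the equilibrium of such a mechanism. Lemma 1 gives measurability and IC. If $(t_i,r_i)$ binds, then $\sigma_i(r_i)$ is a best message for $t_i$, so $\sigma_i(r_i)=\sigma_i(t_i)$ and the two types are equivalent. Thus $f$ is tie-free, and two types send the same message exactly when they are equivalent. Every message therefore induces a coarse challenge. Composing $\sigma$ with an insincere deception gives a different profile, which is not an equilibrium, and a profitable deviation refutes the deception.

For the converse, take $Y_i$ from Lemma 2, with $Q$ the partition into equivalence classes. Let $e(\alpha)$ be the largest probability with which any type reports an inequivalent type. Since $f$ is tie-free, we can decrease $\gamma\le 1$ and choose $\eta>0$ so that
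$$e(\alpha)<\eta\ \Longrightarrow\ U_i^\alpha(f(t_i,\cdot)|t_i)-U_i^\alpha(f(s_i,\cdot)|t_i)\ge\gamma\quad\text{for inequivalent }s_i,t_i. \tag{3.1}$$
By compactness there is $b>0$ such that
$$e(\alpha)\ge\eta\ \Longrightarrow\ U_i^\alpha(y|t_i)\ge V_i^\alpha(t_i)+2b\quad\text{for some } i,\ t_i,\ y\in Y_i. \tag{3.2}$$
Put $\lambda_0=\gamma/(4C)$. Choose an integer $L$ and $\epsilon,\nu>0$ with
$$\omega:=2C/L+2\epsilon C+\nu<\lambda_0\gamma .$$
Let $\theta_\ell=\frac{\mu b}{2C}(\mu/4)^{L-\ell}$ for $\ell=1,\dots,L$, and choose $R>2C/\theta_1$. Each equivalence class is a union of cells; designate one representative in each class as its *default*.

*The mechanism.* Agent $i$ sends a report $s_i\in S_i$, an optional challenge $c_i\in Y_i\cup\{\emptyset\}$, and an *alarm level* $\ell_i\in\{0,\dots,L\}$. Let $\lambda=\max_i\ell_i/L$. Let $y_i=c_i(s_{-i})$ if $i$ challenges, and $y_i=f(s)$ otherwise. The outcome is
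$$(1-\epsilon)\big[(1-\lambda)f(s)+\lambda d(s)\big]+\frac\epsilon n\sum_i y_i .$$
In addition, $i$ pays $\epsilon b/n$ if he challenges, and $\nu$ if $s_i$ is not a default. He receives
$$R\sum_{\ell=1}^{\ell_i}(I_i-\theta_\ell),$$
where $I_i$ is the indicator that another agent challenges.

Fix an equilibrium, and let $\alpha$ be the deception given by its reports.

*Step 1: the alarm is almost independent of types.* Let $p(t_i)$ be the probability that $t_i$ assigns to $I_i=1$. A change in $\ell_i$ changes the utility from the displayed outcome by at most $C$. Since $R\theta_1>2C$, every level $\ell$ used by $t_i$ satisfies
$$p(t_i)<2\theta_{\ell+1}\ \text{ if }\ell<L,\qquad p(t_i)>\theta_\ell/2\ \text{ if }\ell>0. \tag{3.3}$$
Full support gives $p(t_i')\le p(t_i)/\mu$ for any two types of $i$. If $t_i$ uses $\ell$ and $t_i'$ uses $\ell'\ge\ell+2$, then (3.3) gives $\theta_{\ell+2}<(4/\mu)\theta_{\ell+1}$, which is false. So the levels used by an agent differ by at most one. Let $\bar\lambda=\max_i\ell_i^{\min}/L$, where $\ell_i^{\min}$ is the lowest level used by any type of $i$. Then $\lambda\in[\bar\lambda,\bar\lambda+1/L]$ always.

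*Step 2: either $e(\alpha)<\eta$ or $\bar\lambda=1$.* Suppose $e(\alpha)\ge\eta$, and take $i,t_i,y$ from (3.2). A message of $t_i$ without a challenge is optimal only if
$$U_i^\alpha(y|t_i)-U_i^\alpha(f(s_i,\cdot)|t_i)\le b .$$
This difference is at most $C$ for every message, and its average over the messages of $t_i$ is at least $2b$. Hence $t_i$ challenges with probability at least $b/C$. Every type of every other agent then has $p\ge\mu b/C=2\theta_L$, and chooses level $L$ by (3.3).

*Step 3: $\alpha$ is sincere.* Replace the report in an equilibrium message by the truthful one. Let $D_f$ and $D_d$ be the gains that this would bring under $f$ and under $d$, against $\alpha_{-i}$. By Step 1 the actual gain is at least
$$(1-\bar\lambda)D_f+\bar\lambda D_d-\omega .$$

If $\bar\lambda\le\lambda_0$, then $e(\alpha)<\eta$. By (3.1), correcting an inequivalent report gains at least $\frac34\gamma-\frac14\gamma-\omega>0$. So no such report is sent.

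If $\bar\lambda>\lambda_0$, then $(1-\bar\lambda)D_f\ge0$, by Step 2 and (3.1). Suppose that all reports lie in the true cells of $P^{h-1}$. By Lemma 3, correcting a report outside the true cell of $P^h$ gains at least $\lambda_0\gamma-\omega>0$. By induction on $h$, all reports are truthful.

*Step 4: the equilibrium is unique and strict.* Against a sincere deception a coarse challenge gains nothing, and it costs a fee. So nobody challenges, and all levels are $0$ by (3.3). Equivalent reports now yield the same outcome, so each type sends the default of its class. This determines the equilibrium, and its outcome is $f$.

A deviation to a positive level loses at least $R\theta_1-C>0$. A deviation at level $0$ gains nothing from the outcome, and either pays a fee or uses an inequivalent report, which is strictly worse. Thus the equilibrium is strict. $\square$

### 3.2 Strict incentive compatibility

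Theorem 1 requires that insincere deceptions be refuted even when they are harmless. For strictly IC functions this is automatic.

**Theorem 2** *A strictly IC function is implementable if and only if it is measurable and monotonic. In that case the mechanism can be chosen to have a unique equilibrium.*

**Proof:** Necessity is Lemma 1. For sufficiency, note that distinct types are inequivalent. Hence $P$ is discrete and every act is coarse. By Theorem 1 it suffices to show that an unrefuted deception $\alpha$ is truthful. By monotonicity, $\alpha$ is not harmful.

If $t_i$ and $t_i'$ can send the same report, then $f(t_i,\cdot)=f(t_i',\cdot)$, so $t_i=t_i'$. Thus each $\alpha_i$ is a permutation of $T_i$. Also $V_i^\alpha=V_i$.

Assume inductively that $\alpha$ preserves each cell of $P^h$. Let $x$ be a $P^h$-measurable act for $i$, and put $G(t_i)=U_i(x|t_i)-V_i(t_i)$. For $r_i=\alpha_i(t_i)$ consider
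$$y=(1-\kappa)f(r_i,\cdot)+\kappa\big(x-G(r_i)e_i\big).$$
Type $r_i$ gets exactly $V_i(r_i)$ from $y$. By strict IC, $y$ is therefore a challenge for small $\kappa>0$. Since $U_i^\alpha(x|t_i)=U_i(x|t_i)$ and $U_i^\alpha(f(r_i,\cdot)|t_i)=V_i(t_i)$,
$$0\ge U_i^\alpha(y|t_i)-V_i^\alpha(t_i)=\kappa\big(G(t_i)-G(\alpha_i(t_i))\big).$$
Summing over $t_i$ shows that all these inequalities are equalities. So $U_i(x|t_i)-U_i(x|\alpha_i(t_i))$ does not depend on $x$, which means that $\alpha_i$ preserves each cell of $P_i^{h+1}$. Since $P$ is discrete, $\alpha$ is the identity. $\square$

### 3.3 Two agents

Norde (1999) proved that every finite two-player game has a *quasi-strict* equilibrium, that is, one in which every pure best response is played with positive probability.

**Theorem 3** *If $n=2$, every implementable function is tie-free.*

**Proof:** Take an implementing mechanism. Form the two-player game whose pure strategies are the functions $T_i\to M_i$, and in which $i$'s payoff is the sum of the payoffs of his types. The marginals of a quasi-strict equilibrium of this game form an equilibrium $\sigma$ of the mechanism in which every type sends each of its best messages with positive probability.

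Suppose $(t_i,r_i)$ binds. A message sent by $r_i$ is then a best message for $t_i$, so $t_i$ sends it too. Against the messages of any type $t_{-i}$, it must yield both $f(r_i,t_{-i})$ and $f(t_i,t_{-i})$. Hence the two types are equivalent. $\square$

**Corollary 1** *Let $n=2$, and suppose that no two distinct types are equivalent. Then $f$ is implementable if and only if it is strictly IC, measurable and monotonic.*

## 4. Implementation with ties

Binding constraints are typical of optimal mechanisms, and a third agent allows us to handle them. The binding constraints of agent $i$ form a directed graph on $T_i$. Call a binding constraint $(t_i,r_i)$ *fragile* if $u_i(f(t),t)<u_i(f(r_i,t_{-i}),t)$ for some $t_{-i}$.

### 4.1 Flags and switches

**Theorem 4** *Let $n\ge3$, and let $f$ be IC, measurable and monotonic. Then $f$ is implementable in each of the following cases:*

*(a) agent 1 has a single type;*

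*(b) values are private, and no fragile constraint lies on a cycle of binding constraints.*

*If $f$ involves no payments, then all payments of the mechanism can be made smaller than any given positive bound.*

**Proof:** Take $Y_i$ from Lemma 2 with $Q=P$. In case (a) let $\phi_i=0$. In case (b) let $\phi_i(t_i)$ be the number of types reachable from $t_i$ along binding constraints. Then $\phi_i(t_i)\ge\phi_i(r_i)$ when $(t_i,r_i)$ binds, and $\phi_i(t_i)\ge\phi_i(r_i)+1$ when it is fragile.

Put $\Phi=\max_i|T_i|$. Choose $\epsilon\in(0,1)$ so small that every non-binding constraint has slack at least $3\epsilon C\Phi$. Then choose $\delta>0$, an integer $K$, and $\epsilon'>0$ with
$$\delta(1+n/\mu^2)<\epsilon\gamma,\qquad K\ge 2C/\delta,\qquad n\epsilon'\le1,\qquad 2Cn\epsilon'<\delta\mu^2 .$$
Let $F=2(\epsilon C(1+\Phi)+\delta)$.

*The mechanism.* Agent $i$ sends:

- a *test* $s_i\in S_i$ and *reports* $r_i^1,\dots,r_i^K\in S_i$;
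- an optional challenge $c_i\in Y_i\cup\{\emptyset\}$;
- a *switch* $w_{ij}\in\{0,1\}$ for each $j\in\{1,2\}\setminus\{i\}$;
- a *flag* $z_i\in\{0,1\}$, if $i\in\{1,2\}$.

The *trigger* is $\zeta=z_1$ in case (a), and $\zeta=\max(z_1,z_2)$ in case (b). The outcome is $(1-\epsilon\zeta)x+\epsilon\zeta\,d(s)$, where
$$x=\frac1K\sum_{k=1}^Kf(r^k)+\frac{\epsilon'}K\sum_{j:\,c_j\ne\emptyset}\big(c_j(r^1_{-j})-f(r^1)\big).$$
Since $n\epsilon'\le1$, this is a convex combination of outcomes.

Let $\rho_i$ be the first round $k$ with $r_i^k\ne s_i$, or $\infty$ if there is none, and let $\rho_{-i}=\min_{j\ne i}\rho_j$. Agent $i$ is *irregular* if $\rho_i<\infty$ or $c_i\ne\emptyset$. Let $I_i$ indicate that another agent is irregular, and let $Z_i$ indicate that another agent raises a flag. Agent $i$ receives the following additional payments:

1. $-\delta$, if $\rho_i\le\rho_{-i}<\infty$.
2. $\frac\zeta K\sum_k\big(\epsilon C\phi_i(r_i^k)-\delta\,\mathbf 1[r_i^k\ne s_i]\big)$.
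3. $-\delta Z_i$, if he challenges.
4. $\delta\,w_{ij}(I_i-z_j)$, for each of his switches.
5. $Fz_i\,(2\max_{j\ne i}w_{ji}-1)$, if $i\in\{1,2\}$.

A switch affects its owner only through item 4. Apart from item 5, a flag changes its owner's payoff by less than $F$.

Fix an equilibrium, and let $p$ be the largest probability with which any type is irregular.

*Step 1: the flags track $p$.* Fix $j\in\{1,2\}$. Suppose $p=0$ and some type of $j$ raises the flag with positive probability. By full support, every type of every $i\ne j$ strictly prefers $w_{ij}=0$. The flag then costs $F$, which is more than it can bring. So if $p=0$, no flag is raised.

Suppose $p>0$, and let $j^*$ be an agent with a type that attains $p$. We claim that some type of $j$ raises the flag with probability at least $\mu p$. Otherwise choose $i\notin\{j,j^*\}$, which is possible since $n\ge3$. Every type of $i$ assigns probability at least $\mu p$ to $I_i=1$, and less than $\mu p$ to $z_j=1$. Thus $w_{ij}=1$ always. But then every type of $j$ strictly prefers to raise the flag, a contradiction.

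In Steps 2–4 we assume $p>0$. Probabilities refer to a type $t_i$ sending a given equilibrium message, and $\bar\zeta=\Pr(\zeta=1)$. By the claim and full support,
$$\Pr(Z_i=1)\ge\mu^2p,\qquad\bar\zeta\ge\mu^2p. \tag{4.1}$$
The second bound may fail for agent 1 in case (a). He has only one possible test and report, so Steps 2 and 3 do not concern him.

*Step 2: the tests are truthful.* Changing only $s_i$ changes the additional payments by at most
$$\delta np+\delta\bar\zeta\le\delta(1+n/\mu^2)\bar\zeta<\epsilon\gamma\bar\zeta$$
in expectation, and does not affect $x$. In case (b), correcting a false test gains at least $\epsilon\gamma\bar\zeta$ from $d$, by the last claim of Lemma 3. In case (a), $\zeta$ is independent of the types and the tests. So if all tests lie in the true cells of $P^{h-1}$, correcting a test outside the true cell of $P^h$ gains at least $\epsilon\gamma\bar\zeta$, again by Lemma 3. Induction on $h$ completes the step.

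*Step 3: the reports are truthful.* Assume this for the rounds before $k$, and suppose that an equilibrium message of $t_i$ has $r_i^k=r\ne s_i$. Replace $r$ by $s_i$. Let
$$q=\Pr(\rho_{-i}=k),\qquad\Delta=u_i(f(t),t)-u_i(f(r,t_{-i}),t).$$
Let $a=1-\epsilon'$ if $k=1$ and $i$ challenges, and $a=1$ otherwise. The change has four effects.

- The fine in item 1 was paid whenever $\rho_{-i}<\infty$, and it is no longer paid when $\rho_{-i}=k$. This saves at least $\delta q$.
- Item 2 rises by $\big(\delta\bar\zeta+\epsilon C\bar\zeta(\phi_i(t_i)-\phi_i(r))\big)/K$.
- The terms of $x$ due to other agents' challenges cause a loss of at most $2Cn\epsilon'p/K$. By (4.1), this is less than $\delta\bar\zeta/K$.
- The rest of $x$ depends on $r_i^k$ only through $\frac aKf(r^k)$. The others' reports in round $k$ are truthful except with probability $q$. So this term gains at least $\frac aKE[(1-\epsilon\zeta)\Delta]-2Cq/K$, and $2Cq/K\le\delta q$.

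The change is therefore strictly profitable, provided that
$$a\,E[(1-\epsilon\zeta)\Delta]+\epsilon C\bar\zeta\,(\phi_i(t_i)-\phi_i(r))\ge0. \tag{4.2}$$
In case (a), independence makes the left side equal to $a(1-\epsilon\bar\zeta)E\Delta$, which is nonnegative by IC. In case (b) there are three possibilities.

- The constraint $(t_i,r)$ does not bind. Since $a\ge\frac12$, the left side is at least $\frac12(3\epsilon C\Phi-\epsilon C)-\epsilon C\Phi\ge0$.
- It binds and is not fragile. Then $\Delta\ge0$ always, and both terms are nonnegative.
- It is fragile. Then $E\Delta=0$, so the first term is at least $-\epsilon C\bar\zeta$, while the second is at least $\epsilon C\bar\zeta$.

Thus (4.2) holds, contradicting equilibrium.

*Step 4: nobody challenges.* Since all reports are truthful, a challenge $c_i$ gains
$$\frac{\epsilon'}K\,E\big[(1-\epsilon\zeta)\big(u_i(c_i(t_{-i}),t)-u_i(f(t),t)\big)\big]$$
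from the outcome. If $i$'s own flag forces $\zeta=1$, this is at most $0$, by the definition of a challenge. Otherwise $\zeta\le Z_i$, and the gain is at most $\epsilon'\epsilon C\Pr(Z_i=1)/K$. In both cases it is less than the expected fee $\delta\Pr(Z_i=1)$, which is positive by (4.1). So dropping the challenge is profitable.

*Step 5: the outcome is $f$.* Steps 2–4 show that $p>0$ implies $p=0$. Hence $p=0$, and by Step 1 no flag is raised. All five additional payments vanish, and the outcome is $f(s)$.

Let $\alpha$ be the deception given by the tests. A challenge is now free. Adding $y\in Y_i$ to an equilibrium message changes the sender's payoff by
$$\frac{\epsilon'}K\big(U_i^\alpha(y|t_i)-U_i^\alpha(f(s_i,\cdot)|t_i)\big),$$
which must be nonpositive. So no member of any $Y_i$ refutes $\alpha$. By Lemma 2 and monotonicity, $\alpha$ is not harmful. Therefore $f(s)=f(t)$ always.

Finally, $d$ and the sets $Y_i$ were fixed before $\epsilon$. Their weights in the outcome, and the five additional payments, are all $O(\epsilon)$. This proves the last claim. $\square$

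**Corollary 2** *If $n\ge3$ and some agent has a single type, then $f$ is implementable if and only if it is IC, measurable and monotonic.*

The three conditions are preserved when we add an agent with a single type who cares only about money. So in every environment of the model, a function that satisfies them becomes implementable once the designer invites one such outsider. He neither pays nor is paid in equilibrium.

A dominant-strategy incentive compatible function, such as a VCG rule, has no fragile constraints. Hence:

**Corollary 3** *With $n\ge3$ and private values, a dominant-strategy incentive compatible function is implementable if and only if it is monotonic.*

### 4.2 Independent private values

Suppose now that values are private and that $\pi_i(t_{-i}|t_i)=\prod_{j\ne i}q_j(t_j)$ for some distributions $q_j$.

**Theorem 5** *With independent private values, let $f$ be IC. If $n=2$, then $f$ is implementable if and only if it is tie-free. If $n\ge3$, the following are equivalent:*

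*(i) $f$ is implementable;*

*(ii) $f$ is monotonic;*

*(iii) every cycle of binding constraints stays within one equivalence class.*

**Proof:** We first show that (ii) and (iii) are equivalent for every $n\ge2$.

Assume (ii), and take a simple cycle of binding constraints of agent $i$. Let each type $t_i$ on it report its successor with probability $\kappa/q_i(t_i)$, for a small $\kappa>0$, and let all other reports be truthful. The distribution of $i$'s reports is unchanged, so $U_j^\alpha=U_j$ for all $j$. Only binding constraints are used, so $V_j^\alpha=V_j$ for all $j$. This deception cannot be refuted, and so it is not harmful. Hence the types on the cycle are equivalent.

Assume (iii), and suppose that no coarse challenge refutes $\alpha$. Then the class reported by each agent $i$ has its truthful distribution. Otherwise an agent $j\ne i$ could take $f(r_j,\cdot)$, with $r_j$ a best report against $\alpha_{-j}$, and add a bet on $i$'s class that is fair under truth-telling and favorable under $\alpha$.

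Consequently $U_i^\alpha$ and $U_i$ agree on coarse acts. Since $f(t_i,\cdot)$ is a coarse challenge, each type $t_i$ sends only reports whose constraints bind. The flow of probability from true to reported classes is a circulation, so it decomposes into cycles. Constraints within a class always bind, so a cycle through distinct classes would yield a cycle of binding constraints violating (iii). Hence $\alpha$ is sincere. Thus every insincere deception is refuted by a coarse challenge. Sincere deceptions are not harmful, so (ii) follows.

For $n\ge3$, (i) implies (ii) by Lemma 1. Constraints within a class are not fragile, so (ii) and (iii) imply (i) by Theorem 4(b). For $n=2$, necessity is Theorem 3. A tie-free function satisfies (iii), so sufficiency follows from the preceding paragraph and Theorem 1. $\square$

In the example of Section 1, the only nontrivial binding constraint leads from the high type to the low type. There is no cycle through them, so the function is monotonic. It is not tie-free. Hence it is implementable with three agents and not with two.

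## 5. Conclusions, discussion and further research

With lotteries and off-path payments, exact Bayesian implementation does not need infinite mechanisms in the cases treated here. IC, measurability and monotonicity characterize finite implementation for strictly IC functions. With at least three agents they do so for all functions, provided that one agent is uninformed or values are private and independent. Theorem 1 characterizes implementation in a unique strict equilibrium throughout the model, and Theorem 3 identifies an obstruction peculiar to two agents.

The two constructions deal differently with the difficulties raised in Section 1. The alarm levels make the trigger almost independent of types, but they do not respond to very rare challenges. This is enough when the constraints have slack. The switches respond to events of arbitrarily small probability, but they need a third agent and a trigger that does not distort incentives.

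We have not obtained a single characterization of ordinary implementation for every environment. Suppose that $f$ is not strictly IC and that every agent has private information. If values are interdependent, or a fragile constraint lies on a cycle, then Theorem 4 does not apply. We do not know whether the three conditions suffice there for $n\ge3$. For $n=2$, a gap remains for tie-free functions with distinct equivalent types, outside independent private values. Beliefs without full support, and the restriction to non-negative payments that is central to $k$-implementation, are also left for future work.
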